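\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dv}{\operatorname{div}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}

\title{Vortices of Magnetic Eigenfunctions\\ and of Ginzburg--Landau Minimizers}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Courant's theorem restricts the nodal set of a real eigenfunction whatever the potential may be. We prove its counterpart for the point vortices of the eigenfunctions of a magnetic Schr\"odinger operator on a closed surface. The number of clusters of vortices and the excess of their orders are bounded together by the position of the eigenvalue, the genus and the total absolute flux. We also treat minimizers of nonlinear energies on planar domains. A Ginzburg--Landau minimizer with finitely many zeros has no vortex below half a quantum of applied flux, and its total degree is at most twice the number of applied quanta, for every shape of the sample, every pinning term and every value of the Ginzburg--Landau parameter. Equality occurs in the general inequalities, and we show that the number of zeros itself admits no such bound.
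\end{abstract}

%..........................................................................
\section{Introduction}

By Courant's theorem, a real eigenfunction for the $k$-th eigenvalue of a Schr\"odinger operator has at most $k$ nodal domains. On a surface, Euler's formula turns this into a statement about the zeros, as in the work of Cheng \cite{Ch} and Besson \cite{Be}. On the sphere, if the nodal set has $c$ components and its singular points have orders $\nu_1,\ldots,\nu_N$, the statement reads
\begin{equation}\label{courant}
c+\sum_{i=1}^N(\nu_i-1)\leq k-1.
\end{equation}
Neither the metric nor the potential appears here. In a magnetic field $B=dA$ the operator becomes
\begin{equation}\label{H}
H=\nabla^*\nabla+V,\qquad \nabla=d-iA,
\end{equation}
acting on the sections of a line bundle \cite{CT}. The eigenfunctions are now complex. Their zeros are typically isolated points, the \emph{vortices}, and there are no nodal domains to count.

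A basic problem is to decide whether the field alone still limits the vortices of an eigenfunction, or those of a minimizer of a nonlinear energy. The answers known to us need some additional structure. When the field vanishes in a planar domain and the circulations around the holes are half-integers, the operator is real on a double cover; Helffer, M.~and T.~Hoffmann-Ostenhof and Owen \cite{HHOO} used this to describe the nodal set of the ground states (see also \cite{BR}). For the Ginzburg--Landau energy the vortices are counted asymptotically for large $\kappa$, with constants depending on the domain \cite{SS}. For fixed $\kappa$ one has the theorem on isolated zeros of Elliott, Matano and Tang \cite{EMT} and, without magnetic field, the uniqueness of the zero for monotone boundary data of degree one \cite{BCP}. A positive field may produce vortices of both signs \cite{CCBM}, so that the degree does not count them. The natural size of the field is the number of flux quanta taken without sign,
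$$
\Phi:=\frac1{2\pi}\int|B|,
$$
which Erd\H os \cite{Er} used to estimate the lowest eigenvalue and its multiplicity.

We solve the problem for arbitrary fields. Two vortices are put in the same \emph{cluster} when they are joined by a chain of regular lines of constant covariant phase (Definition \ref{D-link}). If a $k$-th eigenfunction on a surface of genus $g$ has $c$ clusters of regular vortices, the substitute for \eqref{courant} is
\begin{equation}\label{main}
c+\sum_{i=1}^N(\nu_i-1)\leq k-1+2g+\Phi .
\end{equation}
The reason is that a vortex of order $\nu$ emits or absorbs phase lines of total width $2\pi\nu$, of which the field can use up at most $2\pi\Phi$ altogether. The other lines join vortices to one another, and too many of them produce states of lower energy.

Section 2 fixes the notations and recalls the facts about zeros and electrical networks that we need. In Section 3 we prove an oscillation inequality for complex null vectors of Hermitian matrices. For real matrices it is the bound on sign changes of Fiedler \cite{Fi} and Berkolaiko \cite{Bk}; see \cite{AG} for Hermitian matrices whose eigenvector carries no current. In Section 4 we collect the phase lines into bands and compare the quadratic form of $H$ with a form on a metric graph. Section 5 removes degenerate zeros by a perturbation. Section 6 contains our first main result: the inequality \eqref{main}, together with its version with $c$ replaced by $1$, which needs no assumption on the zeros. Section 7 contains the second one and relies only on Section 2. For a minimizer on a planar domain with finitely many zeros, whose nonzero degrees at the zeros and the holes are $n_1,\ldots,n_N$ with $N\geq1$, we prove that
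$$
\frac12+\sum_{i=1}^N(|n_i|-1)\leq\Phi,\qquad
\Big|\sum_{i=1}^Nn_i\Big|+\sum_{i=1}^N(|n_i|-1)\leq2\Phi,
$$
where $\Phi$ now refers to the applied field. The last section gives the resulting thresholds for the appearance of a vortex, the cases of equality, and ground states with $\Phi$ close to $1$ and arbitrarily many vortices. These explain why \eqref{main} counts clusters.

%..........................................................................
\section{Preliminaries}

\subsection{Notations}

Throughout, $M$ is a closed connected oriented Riemannian surface of genus $g$, with area form $\vol$. We fix a Hermitian line bundle over $M$ with a smooth unitary connection, written $\nabla=d-iA$ in a local unitary frame. The magnetic field is $B=dA=b\,\vol$, and $\Phi=(2\pi)^{-1}\int_M|b|\,\vol$. For a real $V\in C^\infty(M)$ the operator \eqref{H} has the form
$$
Q(v,v'):=\int_M\big(\langle\nabla v,\nabla v'\rangle+V\bar vv'\big)\,\vol,\qquad Q(v):=Q(v,v).
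$$
Its eigenvalues $\lambda_1\leq\lambda_2\leq\ldots$ are repeated according to multiplicity.

\begin{hypothesis}\label{Hyp-u}
The section $u\neq0$ satisfies $Hu=0$, and $H$ has at most $k-1$ negative eigenvalues.
\end{hypothesis}

Every eigenfunction for $\lambda_k$ satisfies this hypothesis once $\lambda_k$ is subtracted from $V$. We denote the zero set of $u$ by $Z$.

\subsection{The zeros}

We use Aronszajn's theorem \cite{Ar}: a solution of $Hv=0$ on a connected open set which vanishes to infinite order at one point vanishes identically. The first nonzero homogeneous term in the Taylor series of a solution is a harmonic polynomial. Thus, in a positively oriented conformal coordinate $z=re^{i\varphi}$ centred at $p\in Z$ and in a smooth unitary frame,
\begin{equation}\label{taylor}
u=\alpha z^\nu+\beta\bar z^\nu+O(r^{\nu+1}),\qquad(\alpha,\beta)\neq(0,0).
\end{equation}
The integer $\nu\geq1$ is the \emph{order} of the zero.

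\begin{definition}\label{D-reg}
The zero $p$ is a \emph{regular vortex} if $|\alpha|\neq|\beta|$. It is \emph{positive} if $|\alpha|>|\beta|$ and \emph{negative} otherwise.
\end{definition}

A regular vortex is an isolated zero of degree $\pm\nu$, and $|u|$ is comparable with $r^\nu$ near it. The regular vortices of order one are the points where $u$ is transversal to the zero section.

\subsection{The phase and the current}

We set
$$
w:=|u|^2,\qquad j:=\Im(\bar u\nabla u),\qquad a:=j/w\quad\text{on }M\setminus Z.
$$
Locally $u=|u|e^{i\vartheta}$ and $a=d\vartheta-A$. Hence $a$ is the gauge invariant differential of the phase, and $da=-B$. For any section one has $\dv j=-\Im(\bar u\,\nabla^*\nabla u)$, so that the equation $Hu=0$ gives $\dv j=0$. We define a vector field $X$ on $M\setminus Z$ by
\begin{equation}\label{X}
\iota_X\vol=a.\qquad\text{Then}\quad a(X)=0,\quad|X|=|a|,\quad\mathcal L_Xa=-b\,a .
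\end{equation}

\begin{definition}\label{D-link}
Suppose that all the zeros of $u$ are regular vortices. Two of them are \emph{linked} if an integral curve of $X$ runs from one to the other. A \emph{cluster} is a class of the equivalence relation on $Z$ generated by the links.
\end{definition}

\begin{lemma}\label{L-local}
Near a positive (respectively negative) regular vortex one has $|X|\leq C/r$ and $Xr\geq1/(Cr)$ (respectively $Xr\leq-1/(Cr)$).
\end{lemma}
\begin{proof}
From \eqref{taylor} we get $j=\nu(|\alpha|^2-|\beta|^2)r^{2\nu}d\varphi+O(r^{2\nu})$, where the main term has norm comparable with $r^{2\nu-1}$. It remains to divide by $w$, which is comparable with $r^{2\nu}$.
\end{proof}

The next lemma is the usual ground state substitution.

\begin{lemma}\label{L-subst}
Let $F$ be a bounded, locally Lipschitz function on $M\setminus Z$ such that $|u||dF|$ is bounded. Then $Fu$, extended by zero, is Lipschitz and
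\begin{equation}\label{subst}
Q(Fu)=\int_{M\setminus Z}\Big(w|dF|^2+2\langle j,\Im(\bar F\,dF)\rangle\Big)\vol .
\end{equation}
If $F$ is real, then moreover $\int\langle j,dF\rangle\,\vol=0$.
\end{lemma}
\begin{proof}
The section $Fu$ is continuous, vanishes on $Z$ and has a bounded derivative elsewhere, so it is Lipschitz. Since $\bar u\nabla u=\frac12dw+ij$,
$$
|\nabla(Fu)|^2=\Re\langle\nabla(|F|^2u),\nabla u\rangle+w|dF|^2+2\langle j,\Im(\bar F\,dF)\rangle .
$$
Now \eqref{subst} follows from $Q(|F|^2u,u)=0$. The last assertion is the imaginary part of $Q(Fu,u)=0$.
\end{proof}

\subsection{Electrical networks}

Let $c_{il}=c_{li}\geq0$, $0\leq i<l\leq N$, be the conductances of a connected network, with $N\geq1$. Its energy is
\begin{equation}\label{network}
T(t):=\sum_{0\leq i<l\leq N}c_{il}(t_i-t_l)^2,\qquad t\in\R^N,\quad t_0:=0.
\end{equation}
The \emph{effective resistance} is $R_{il}:=T(t)$, where $t$ solves $T(t,s)=s_i-s_l$ for all $s\in\R^N$. Choose a spanning tree at random, with probability proportional to the product of its conductances. By Kirchhoff's formula \cite[Section 4.2]{LP} it contains the edge $\{i,l\}$ with probability $c_{il}R_{il}$. A spanning tree has $N$ edges and meets every vertex. This gives the following lemma, whose first part is Foster's theorem \cite{Fo}.

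\begin{lemma}\label{L-foster}
The numbers $d_i:=\sum_{l\neq i}c_{il}R_{il}$ satisfy $\sum_{i=0}^Nd_i=2N$ and $d_0\geq1$.
\end{lemma}

%..........................................................................
\section{Oscillation on graphs}

\subsection{Hermitian matrices}

Let $K$ be a Hermitian matrix. We identify it with its quadratic form and write $n(K)$ for the number of its eigenvalues in $(-\infty,0]$. The \emph{graph} of $K$ has an edge $\{x,y\}$ whenever $x\neq y$ and $K_{xy}\neq0$. If $Kv=0$ and $v$ has no zero entry, we put
$$
z_{xy}:=-\bar v_xK_{xy}v_y,\qquad\Theta(K,v):=\sum_{\text{edges }\{x,y\}}|\arg z_{xy}|,
$$
with arguments in $(-\pi,\pi]$. An edge is called \emph{real} if $z_{xy}\in\R$.

\begin{lemma}\label{L-matrix}
If the graph of $K$ is connected, then $n(K)\leq1+\Theta(K,v)/\pi$.
\end{lemma}
\begin{proof}
We use induction on the number of edges; the case of a single vertex is trivial. For an edge $e=\{x,y\}$ let $\delta_e(f):=f_x/v_x-f_y/v_y$. Note that $\delta_e(v)=0$.

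\paragraph{\sf Point 1: some edge $e=\{x,y\}$ is real.}
Put $z:=z_{xy}$ and $K':=K-z|\delta_e|^2$. Then $K'v=0$, and the graph of $K'$ is that of $K$ without $e$. The number $\Theta':=\Theta(K',v)$ equals $\Theta(K,v)$ if $z>0$ and $\Theta(K,v)-\pi$ if $z<0$.

Suppose that the graph of $K'$ is connected. By induction $n(K')\leq1+\Theta'/\pi$. Moreover $n(K)\leq n(K')$ if $z>0$, and $n(K)\leq n(K')+1$ if $z<0$. This gives the assertion.

Otherwise the graph of $K'$ has two components, and $n(K')\leq2+\Theta'/\pi$. Let $v'$ be equal to $v$ on one component and to $0$ on the other. Then $K'v'=0$ and $\delta_e(v')\neq0$. The decomposition $\ker\delta_e\oplus\C v'$ is orthogonal for both forms, and they agree on the first summand. On $v'$ the form $K'$ vanishes, while $K$ has the sign of $z$. Hence $n(K)=n(K')-1$ if $z>0$ and $n(K)=n(K')$ if $z<0$. This gives the assertion again.

\paragraph{\sf Point 2: no edge is real and $\dim\ker K\geq2$.}
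Take $v'\in\ker K$ independent of $v$, and let $v^\zeta:=v+\zeta v'$ for $\zeta\in\C$. Let $P$ be the finite set of those $\zeta$ for which $v^\zeta$ has a zero entry. The points $\zeta\notin P$ for which no edge is real form an open set; let $W$ be its component containing $0$.

On $W$ the argument of $z_{xy}$ is that of $-K_{xy}v^\zeta_y/v^\zeta_x$, and it stays in $(0,\pi)$ or in $(-\pi,0)$. Therefore $\zeta\mapsto\Theta(K,v^\zeta)$ is bounded and harmonic on $W$. As the graph is connected, the quotient $v^\zeta_y/v^\zeta_x$ is a nonconstant M\"obius function of $\zeta$ for some edge. Thus $W$ lies in a disc of the Riemann sphere.

At each point of $\partial W\setminus(P\cup\{\infty\})$ the function $\Theta$ is continuous and some edge is real, so that $\Theta\geq\pi(n(K)-1)$ by Point 1. For bounded harmonic functions on a subdomain of a disc, the minimum principle allows finitely many exceptional boundary points \cite[Theorem 3.6.9]{Ra}. The inequality therefore holds at $\zeta=0$.

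\paragraph{\sf Point 3: no edge is real and $\dim\ker K=1$.}
We may assume that $n(K)\geq2$. Consider $K_s:=K+s\sum_e|\delta_e|^2$ for $s\geq0$. Then $K_sv=0$ and each $z_{xy}$ is replaced by $z_{xy}+s$. Hence the graph is unchanged, no edge becomes real, and $\Theta(K_s,v)\leq\Theta(K,v)$.

The form $\sum_e|\delta_e|^2$ is positive definite modulo $\C v$, so $K_s\geq0$ for large $s$. Consequently there is a first $s$ with $\dim\ker K_s\geq2$. For this $s$ we have $n(K_s)\geq n(K)$ by continuity of the eigenvalues, and Point 2 applies to $K_s$.
\end{proof}

\subsection{Metric graphs with a circulation}

Let $\Gamma$ be a finite connected directed graph; loops and multiple edges are allowed. Each edge $e$ is identified with an interval $[0,\ell_e]$ running from $e^-$ to $e^+$. A \emph{circulation} is a family of numbers $J_e>0$ such that, at each vertex, the sums over the incoming and the outgoing edges agree. For $f$ continuous on $\Gamma$ and piecewise $C^1$ we define
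\begin{equation}\label{q}
q(f):=\sum_eJ_e\int_0^{\ell_e}\big(|f'|^2+2\Im(\bar ff')\big)\,d\theta .
\end{equation}

\begin{proposition}\label{P-graph}
The form $q$ is negative definite on a space of dimension at least $\pi^{-1}\sum_e\ell_e-b_1(\Gamma)$, where $b_1$ is the first Betti number.
\end{proposition}
\begin{proof}
After subdividing the edges we may assume that $\Gamma$ is simple and that all $\ell_e<\pi$. Let it have $\mathsf V$ vertices and $\mathsf E$ edges. Given the values of $f$ at the vertices, extend $f$ so that $y:=e^{i\theta}f$ solves $y''=-y$ on each edge. The integrand in \eqref{q} is $|y'|^2-|y|^2$, and we obtain
$$
q(f)=\sum_e\frac{J_e}{\sin\ell_e}\Big[\cos\ell_e\big(|f(e^-)|^2+|f(e^+)|^2\big)-2\Re\big(e^{i\ell_e}\overline{f(e^-)}f(e^+)\big)\Big].
$$
Let $K$ be the matrix of this form. An outgoing edge contributes $-iJ_e$ to the sum of a row and an incoming edge contributes $iJ_e$. Hence $K\mathbf 1=0$. For the matrix $-K$ and the vector $\mathbf 1$, the edge $e$ contributes $|\arg(-e^{i\ell_e})|=\pi-\ell_e$ to $\Theta$. By Lemma \ref{L-matrix}, the number of negative eigenvalues of $K$ is
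$$
\mathsf V-n(-K)\geq\mathsf V-1-\mathsf E+\frac1\pi\sum_e\ell_e=\frac1\pi\sum_e\ell_e-b_1(\Gamma).
$$
\end{proof}

%..........................................................................
\section{The bands of an eigenfunction}\label{S-bands}

In this section $u$ satisfies Hypothesis \ref{Hyp-u}, and $Z$ consists of regular vortices $p_1,\ldots,p_N$ of orders $\nu_1,\ldots,\nu_N$, forming $c$ clusters. We assume that $\sum_i\nu_i>\Phi$.

\subsection{The width of the links}

Fix $\epsilon\in(0,1)$. Choose disjoint closed coordinate discs $D_i$ of radius $\rho$ centred at the $p_i$, on which Lemma \ref{L-local} holds. An integral curve of $X$ spends a time $O(\rho^2)$ in such a disc, where it joins the centre to the boundary and has finite length. We take $\rho$ so small that $\exp(-\int|b|\,dt)\geq1-\epsilon$ along each such piece of a curve.

Let $M_\rho$ be the complement of the open discs. Let $C^+$ and $C^-$ be the unions of the circles $\partial D_i$ around the positive and the negative vortices. The field $X$ enters $M_\rho$ transversally along $C^+$ and leaves it along $C^-$. On these circles we use the measure $\mu:=|a|$. Since $\oint_{\partial D_i}a=\pm2\pi\nu_i-\int_{D_i}B$,
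\begin{equation}\label{circle}
\mu(\partial D_i)\geq2\pi\nu_i-\int_{D_i}|B| .
\end{equation}

For $y\in C^\pm$ let $\gamma_y$ be the maximal integral curve with $\gamma_y(0)=y$, and put
$$
m(y,t):=\exp\Big(-\int_0^tb(\gamma_y(s))\,ds\Big).
$$
An integral curve meets each of $C^+$ and $C^-$ at most once. Hence, for either sign, $(y,t)\mapsto\gamma_y(t)$ is a diffeomorphism onto its image. By \eqref{X}, in these coordinates
\begin{equation}\label{flow}
a=m\cdot a|_{C^\pm},\qquad|\vol|=m\,dt\,d\mu,\qquad|B|=|\partial_tm|\,dt\,d\mu .
\end{equation}
Let $Y^+\subset C^+$ be the open set of those $y$ for which $\gamma_y$ reaches $C^-$, at a time $\tau(y)$. Let $Y^-\subset C^-$ be the set of the points so reached. The function
$$
\sigma(y):=\min_{0\leq t\leq\tau(y)}m(y,t)
$$
is continuous and positive on $Y^+$. By the choice of $\rho$, we have $m\geq(1-\epsilon)\sigma(y)$ along the whole of $\gamma_y$.

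\begin{lemma}\label{L-width}
We have $\displaystyle\int_{Y^+}\sigma\,d\mu\geq\pi\Big(\sum_i\nu_i-\Phi\Big)$.
\end{lemma}
\begin{proof}
For $y\in Y^+$,
$$
1+m(y,\tau(y))\leq2\sigma(y)+\int_0^{\tau(y)}|\partial_tm|\,dt .
$$
By \eqref{flow}, the integral of the left-hand side over $Y^+$ is $\mu(Y^+)+\mu(Y^-)$.

For $y\in C^+\setminus Y^+$ the curve $\gamma_y$ remains in the compact set $M_\rho$ for all $t\geq0$. The area of $M$ is finite, so \eqref{flow} gives $\int_0^\infty m\,dt<\infty$ for almost every such $y$. Thus $\inf_tm=0$, and $1\leq\int_0^\infty|\partial_tm|\,dt$. The same argument applies to $C^-\setminus Y^-$ with $t\leq0$.

These three families of curves fill disjoint subsets of $M_\rho$. Integrating and using the last formula in \eqref{flow}, we find
$$
\mu(C^+)+\mu(C^-)\leq2\int_{Y^+}\sigma\,d\mu+\int_{M_\rho}|B| .
$$
Together with \eqref{circle} this proves the lemma.
\end{proof}

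\subsection{The dual graph}

Choose finitely many disjoint nondegenerate closed arcs $I_e\subset Y^+$, none of them a full circle, such that the numbers $\ell_e:=(1-\epsilon)\int_{I_e}\sigma\,d\mu$ satisfy
\begin{equation}\label{length}
\sum_e\ell_e\geq(1-\epsilon)^2\,\pi\Big(\sum_i\nu_i-\Phi\Big).
\end{equation}
The \emph{band} $S_e$ is the union of the curves $\gamma_y$ with $y\in I_e$. All its curves run from one positive vortex to one negative vortex. The bands are pairwise disjoint and closed in $M\setminus Z$.

Define $\theta_e:I_e\to[0,\ell_e]$ by $d\theta_e=(1-\epsilon)\sigma a$, and extend it to $S_e$ as a constant on each curve. It is of class $C^1$, and \eqref{flow} gives
\begin{equation}\label{theta}
d\theta_e=\kappa a,\qquad0<\kappa:=(1-\epsilon)\sigma/m\leq1 .
\end{equation}
For $y\in I_e$ we put
$$
J_e:=\int w|X|^2(\gamma_y(t))\,dt=-\int_{\gamma_y}*j>0 .
$$
The form $*j$ is smooth and closed on $M$, so $J_e$ does not depend on $y$. Since $\kappa m\,d\mu=d\theta_e$, every bounded measurable function $G$ satisfies
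\begin{equation}\label{coarea}
\int_{S_e}G(\theta_e)\langle j,d\theta_e\rangle\,\vol=\iint G(\theta_e)\,w|X|^2\,\kappa m\,dt\,d\mu=J_e\int_0^{\ell_e}G(\theta)\,d\theta .
\end{equation}

We now define a metric graph $\Gamma$. Its vertices are the components of $M\setminus(Z\cup\bigcup_eS_e)$. Each of the two sides $\{\theta_e=0\}$ and $\{\theta_e=\ell_e\}$ of a band borders exactly one component. We call these components $e^-$ and $e^+$, and join them by an edge of length $\ell_e$. Sending each component to its vertex, and $S_e$ to its edge by $\theta_e$, gives a continuous surjection $\Pi:M\setminus Z\to\Gamma$. In particular $\Gamma$ is connected and finite.

\begin{proposition}\label{P-bands}
\begin{enumerate}
\item The numbers $J_e$ form a circulation on $\Gamma$.
\item For $f$ continuous and piecewise $C^1$ on $\Gamma$ we have $Q\big((f\circ\Pi)u\big)\leq q(f)$.
\item We have $b_1(\Gamma)\leq N-c+2g$.
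\end{enumerate}
\end{proposition}
\begin{proof}
The function $F:=f\circ\Pi$ satisfies $|dF|\leq C|a|$, and $|u||a|\leq|\nabla u|$. Hence Lemma \ref{L-subst} applies to it.

\smallskip\noindent
{\it 1.} For real $f$, that lemma and \eqref{coarea} give $\sum_eJ_e\big(f(e^+)-f(e^-)\big)=0$. The values at the vertices are arbitrary.

\smallskip\noindent
{\it 2.} Outside the bands $dF=0$. On $S_e$, \eqref{theta} gives $w|d\theta_e|^2\leq\langle j,d\theta_e\rangle$. The integrand in \eqref{subst} is therefore at most
$$
\big(|f'|^2+2\Im(\bar ff')\big)(\theta_e)\,\langle j,d\theta_e\rangle,
$$
and we conclude by \eqref{coarea}.

\smallskip\noindent
{\it 3.} Let $\Lambda\subset M$ be the graph with vertex set $Z$ whose edges are the curves $\{\theta_e=\ell_e/2\}$. These curves are links, so $\Lambda$ has at least $c$ components. If $\mathsf E$ is the number of bands, then $b_1(\Lambda)\geq\mathsf E-N+c$.

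Each component of $M\setminus\Lambda$ consists of one vertex of $\Gamma$ together with the adjacent half-bands. By duality, the number $\mathsf V$ of vertices of $\Gamma$ is thus $\dim H^2(M,\Lambda)$. The exact sequence
$$
H^1(M)\to H^1(\Lambda)\to H^2(M,\Lambda)\to H^2(M)\to0
$$
gives $\mathsf V\geq b_1(\Lambda)-2g+1$. Hence $b_1(\Gamma)=\mathsf E-\mathsf V+1\leq N-c+2g$.
\end{proof}

%..........................................................................
\section{Reduction to regular vortices}

In this section $u$ satisfies Hypothesis \ref{Hyp-u} and its zero set is arbitrary. We fix an open coordinate disc $D$ with $\overline D\cap Z=\emptyset$, and we change the operator only in $D$. Let $\mathcal S$ be the space of smooth sections $v$ such that $Hv$ has compact support in $D$. We combine the duality proof of Runge's approximation theorem \cite{La} with a transversality argument in the manner of \cite{Uh}.

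\begin{lemma}\label{L-modify}
Let $v_1,\ldots,v_n\in\mathcal S$ and $u_\tau:=u+\sum_l\tau_lv_l$. For small $\tau\in\C^n$ there are a real $1$-form $A_\tau$ and a real function $V_\tau$, supported in $D$ and tending to $0$ in $C^\infty$ as $\tau\to0$, such that
$$
\big((\nabla-iA_\tau)^*(\nabla-iA_\tau)+V+V_\tau\big)u_\tau=0 .
$$
\end{lemma}
\begin{proof}
The current $j_\tau$ of $u_\tau$ satisfies $\dv j_\tau=-\Im(\bar u_\tau Hu_\tau)$. This is a polynomial in $\Re\tau$ and $\Im\tau$ without constant term. Its coefficients have compact support in $D$ and integral zero. Hence $\dv j_\tau=\dv\eta_\tau$ for a $1$-form $\eta_\tau$ with compact support in $D$, which is a polynomial of the same kind.

Put $A_\tau:=\eta_\tau/|u_\tau|^2$. For the new connection the current of $u_\tau$ is $j_\tau-\eta_\tau$, which has no divergence. The function $V_\tau$ defined on $D$ by the required equation is therefore real, and it has the other stated properties.
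\end{proof}

For a point $x$, with a conformal coordinate and a frame near it, we call $v(x)$, $\partial_z^sv(x)$ and $\partial_{\bar z}^sv(x)$, $s\geq1$, the \emph{pure derivatives} of $v$ at $x$.

\begin{lemma}\label{L-runge}
Finitely many pure derivatives of $v\in\mathcal S$, at points outside $\overline D$, can be prescribed arbitrarily.
\end{lemma}
\begin{proof}
Otherwise a nontrivial combination $\mathcal T$ of these functionals vanishes on $\mathcal S$. Since $\ker H\subset\mathcal S$, there is a distributional section $G$ with $HG=\mathcal T$. Every test section supported in $D$ and orthogonal to $\ker H$ has the form $Hv$ with $v\in\mathcal S$, and so it is annihilated by $G$. Thus $G$ agrees on $D$ with an element of $\ker H$, and after subtracting this element we have $G=0$ on $D$.

By unique continuation $G$ is supported at finitely many points. At a point of its support, the part of highest order of $HG$ is nonzero and divisible by $\partial_z\partial_{\bar z}$. This is impossible for a combination of pure derivatives. Hence $G=0$ and $\mathcal T=0$, a contradiction.
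\end{proof}

\begin{proposition}\label{P-generic}
Let $p_1,\ldots,p_N$ be distinct zeros of $u$, of orders $\nu_1,\ldots,\nu_N$. There are arbitrarily $C^\infty$-small perturbations of $(\nabla,V,u)$ which satisfy Hypothesis \ref{Hyp-u} with the same $k$, for which every zero is a regular vortex and each $p_i$ is a zero of order $\nu_i$.
\end{proposition}
\begin{proof}
We make three successive perturbations.

\paragraph{\sf Point 1.}
Take $0\leq\chi\in C_0^\infty(D)$, $\chi\neq0$, and a small $t>0$. Put
$$
\tilde u:=(1+t\chi)^{1/2}u,\qquad\tilde\nabla:=\nabla-i\,\frac{t\chi}{1+t\chi}\,a .
$$
The current of $\tilde u$ for $\tilde\nabla$ is again $j$. Hence $\tilde H\tilde u=0$ for a real potential $\tilde V$, which is close to $V$ and equal to it outside $\operatorname{supp}\chi$. We claim that
\begin{equation}\label{lift}
\tilde Q\big((1+t\chi)^{1/2}v\big)=Q(v)+t\int\chi\,w\,|d(v/u)|^2\,\vol .
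\end{equation}
For $v$ supported in $D$ this follows from \eqref{subst}. The difference of the first two terms depends only on the restriction of $v$ to a neighbourhood of $\operatorname{supp}\chi$, so \eqref{lift} holds for all $v$.

On the nonnegative spectral subspace of $H$ the right-hand side is nonnegative. By unique continuation it vanishes there only on $\C u$. Thus $\tilde Q$ is positive definite on a subspace of codimension at most $k$, which means that $\lambda_{k+1}(\tilde H)>0$. This inequality persists under small perturbations. Any nearby operator having the eigenvalue $0$ therefore has at most $k-1$ negative eigenvalues. From now on we drop the tildes.

\paragraph{\sf Point 2.}
Let $\mathcal S_0\subset\mathcal S$ be defined by the vanishing of the pure derivatives of order less than $\nu_i$ at each $p_i$. By \eqref{taylor}, its elements vanish at $p_i$ to order at least $\nu_i$. Let $(\alpha_i,\beta_i)$ be the leading coefficients of $u$ at $p_i$. Lemma \ref{L-runge} gives $v\in\mathcal S_0$ whose coefficients of order $\nu_i$ are $(\alpha_i,0)$. For small $t>0$ each $p_i$ is a regular vortex of $u+tv$, of order $\nu_i$. Using Lemma \ref{L-modify}, we may assume that this already holds for $u$.

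\paragraph{\sf Point 3.}
The set $Z':=Z\setminus\{p_1,\ldots,p_N\}$ is now compact. By Lemma \ref{L-runge} there are $v_1,\ldots,v_n\in\mathcal S_0$ without common zero in a neighbourhood $O$ of $Z'$. Near $p_i$ we have $|v_l|\leq C|u|$. Hence, for small $\tau$, the zeros of $u_\tau$ are the regular vortices $p_i$ and some points of $O$.

The map $(x,\tau)\mapsto u_\tau(x)$ is transversal to the zero section over $O$. By the parametric transversality theorem, so is $u_\tau$ for almost every $\tau$. A last application of Lemma \ref{L-modify} completes the proof.
\end{proof}

%..........................................................................
\section{The vortices of an eigenfunction}

We can now prove our first main result.

\begin{theorem}\label{T-main}
Let $M$ be a closed connected oriented Riemannian surface of genus $g$. Let $H=\nabla^*\nabla+V$ act on a Hermitian line bundle over $M$, with a smooth unitary connection of curvature $B$ and a smooth real potential. Put $\Phi=(2\pi)^{-1}\int_M|B|$, and let $u$ be an eigenfunction for $\lambda_k$.
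\begin{enumerate}
\item If the zero set of $u$ consists of regular vortices of orders $\nu_1,\ldots,\nu_N$, forming $c$ clusters, then
$$
c+\sum_{i=1}^N(\nu_i-1)\leq k-1+2g+\Phi .
$$
\item Whatever the zero set may be, any $N\geq1$ distinct zeros, of orders $\nu_1,\ldots,\nu_N$, satisfy
$$
1+\sum_{i=1}^N(\nu_i-1)\leq k-1+2g+\Phi .
$$
\end{enumerate}
\end{theorem}
\begin{proof}
We subtract $\lambda_k$ from $V$, so that Hypothesis \ref{Hyp-u} holds.

\smallskip\noindent
{\it 1.} If $\sum_i\nu_i\leq\Phi$ the inequality follows from $c\leq N$. Otherwise we use the graph $\Gamma$ of Section \ref{S-bands}. By Proposition \ref{P-bands}, the map $f\mapsto(f\circ\Pi)u$ sends a space on which $q$ is negative definite injectively to a space on which $Q$ is negative definite. Proposition \ref{P-graph} and \eqref{length} now give
$$
k-1\geq\frac1\pi\sum_e\ell_e-b_1(\Gamma)\geq(1-\epsilon)^2\Big(\sum_i\nu_i-\Phi\Big)-N+c-2g .
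$$
It remains to let $\epsilon$ tend to $0$.

\smallskip\noindent
{\it 2.} We apply the first part to the perturbations given by Proposition \ref{P-generic}. They have at least one cluster, their additional zeros contribute nonnegative terms, and their total flux tends to $\Phi$.
\end{proof}

%..........................................................................
\section{The vortices of an energy minimizer}

A minimizer of a nonlinear energy solves an equation $Hu=0$, but the number of negative eigenvalues of $H$ is not known in advance. We therefore use only competitors with the same modulus as $u$. This makes the nonlinearity irrelevant.

Let $U\subset\R^2$ be a bounded, simply connected, smooth domain. Let $\Omega$ be obtained from $U$ by removing finitely many, possibly no, disjoint closed smooth topological discs contained in $U$, the \emph{holes}. The applied field is a real function $h\in L^2(U)$, and in this section
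$$
\Phi:=\frac1{2\pi}\int_U|h| .
$$
For $\varepsilon\in\{0,1\}$ we consider
$$
\mathcal G(u,A):=\int_\Omega|(\nabla-iA)u|^2+\varepsilon\int_U(\curl A-h)^2,
$$
where $\nabla$ now denotes the ordinary gradient. If $\varepsilon=1$, the potential $A$ varies in $H^1(U;\R^2)$. If $\varepsilon=0$, it is fixed and $\curl A=h$.

\begin{hypothesis}\label{Hyp-min}
\begin{enumerate}
\item We have $u\in C^1(\overline\Omega)$ and $A\in H^1(U)\cap C(\overline U)$, and the set $Z$ of zeros of $u$ in $\Omega$ is finite.
\item We have $\mathcal G(u,A)\leq\mathcal G(\tilde u,\tilde A)$ for all $\tilde u\in H^1(\Omega)$ with $|\tilde u|=|u|$ and all admissible $\tilde A$.
\end{enumerate}
\end{hypothesis}

The second condition holds for a global minimizer of $\mathcal G+\int_\Omega W(x,|u|)$, for any $W$, with or without a mass constraint or the condition $u|_{\partial\Omega}=0$.

We call the holes and the points of $Z$ the \emph{cores}. The \emph{degree} of a core is the winding number of $u$ on a nearby curve surrounding it. We number the cores of nonzero degree from $1$ to $N$, denote their degrees by $n_1,\ldots,n_N$, and assume that $N\geq1$.

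\subsection{The stream function}

We keep the notations $w$, $j$, $a$, and write $\nabla^\perp:=(\partial_2,-\partial_1)$. There is a Lipschitz function $\psi$ on $\R^2$, vanishing outside $U$, such that
\begin{equation}\label{stream}
\nabla^\perp\psi=j\,\mathbf 1_\Omega,\qquad\curl A=h+\varepsilon\psi\quad\text{in }U.
\end{equation}
Indeed, for $\varepsilon=1$ we take $\psi:=(\curl A-h)\mathbf 1_U$, and the first equality is the vanishing of the first variation in $A$. For $\varepsilon=0$ the variations $e^{it\eta}u$, with $\eta$ real and smooth, show that $\dv(j\mathbf 1_\Omega)=0$ in $\R^2$.

Let $\mathcal D$ be the space of real Lipschitz functions with compact support in $U$ which are constant near each core. We write $\eta_i$ for the value of $\eta$ at the $i$-th core, and $\eta_0:=0$. Put
$$
E(\eta):=\int_\Omega\frac{|\nabla\eta|^2}{w}+\varepsilon\int_U\eta^2 .
$$
Since $w$ is bounded, the completion $\mathcal H$ of $\mathcal D$ for $E$ is a subspace of $H_0^1(U)$.

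The functionals $\eta_i$ extend continuously to $\mathcal H$. This is clear for a hole. For a zero $p$, the difference between $\eta(p)$ and the mean of $\eta$ on a small fixed circle around $p$ is at most $(2\pi)^{-1}\int|\nabla\eta|\,|x-p|^{-1}dx$. This is bounded by $CE(\eta)^{1/2}$, because $w\leq C|x-p|^2$.

\begin{lemma}\label{L-london}
We have $\psi\in\mathcal H$ and
\begin{equation}\label{london}
E(\psi,\eta)=2\pi\sum_{i=1}^Nn_i\eta_i-\int_Uh\eta,\qquad\forall\eta\in\mathcal H .
\end{equation}
\end{lemma}
\begin{proof}
The number $E(\psi)$ is finite, since $|\nabla\psi|^2/w=w|a|^2$ is bounded. Let $\Sigma$ be the finite set consisting of $0$ and the values of $\psi$ at the cores. Define $\chi_\delta$ by $\chi_\delta(0)=0$, $\chi_\delta'=0$ within distance $\delta$ of $\Sigma$, and $\chi_\delta'=1$ elsewhere. Then $\chi_\delta\circ\psi\in\mathcal D$. As $\nabla\psi=0$ almost everywhere on $\psi^{-1}(\Sigma)$, dominated convergence gives $E(\chi_\delta\circ\psi-\psi)\to0$.

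Away from the cores, $a+A$ is locally the gradient of the argument of $u$. Stokes' formula therefore gives, for $\eta\in\mathcal D$,
$$
\int_\Omega a\cdot\nabla^\perp\eta=2\pi\sum_in_i\eta_i-\int_U\eta\,\curl A .
$$
By \eqref{stream} this is \eqref{london}, which extends to $\mathcal H$ by continuity.
\end{proof}

\subsection{The network of the cores}

Let $\eta^1,\ldots,\eta^N\in\mathcal H$ be the minimizers of $E$ under the conditions $(\eta^i)_l=\delta_{il}$, $1\leq l\leq N$. They are orthogonal to the functions with $\eta_1=\ldots=\eta_N=0$. The form
$$
T(t):=E\Big(\sum_it_i\eta^i\Big)=\min\{E(\eta)\,:\,\eta_i=t_i,\ 1\leq i\leq N\}
$$
is positive definite on $\R^N$.

\begin{lemma}\label{L-markov}
We have $\eta^i\geq0$ and $\sum_i\eta^i\leq1$, and $T$ is the energy \eqref{network} of a connected network.
\end{lemma}
\begin{proof}
Let $\chi$ be $1$-Lipschitz with $\chi(0)=0$. Composition with $\chi$ preserves $\mathcal D$ and does not increase $E$. By weak compactness the same holds in $\mathcal H$, with $(\chi\circ\eta)_i=\chi(\eta_i)$. Taking $\chi(s)=|s|$ and $\chi(s)=\min(s,1)$, we obtain the first two assertions from the uniqueness of the minimizers.

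Let $e_1,\ldots,e_N$ be the standard basis. The same two functions give $T(e_i+e_l)\leq T(e_i-e_l)$ for $i\neq l$, and $T(\mathbf 1)\leq T(\mathbf 1+se_i)$ for $s>0$. Hence $c_{il}:=-T(e_i,e_l)$ and $c_{i0}:=T(e_i,\mathbf 1)$ are nonnegative, and \eqref{network} holds. The network is connected because $T$ is positive definite.
\end{proof}

The next lemma expresses that moving one unit of degree between two cores, or between a core and the boundary, cannot lower the energy.

\begin{lemma}\label{L-move}
For distinct $i,l\in\{0,\ldots,N\}$ we have $|\psi_i-\psi_l|\leq\pi R_{il}$.
\end{lemma}
\begin{proof}
Let $\zeta\in\mathcal H$ be defined by $E(\zeta,\eta)=2\pi(\eta_i-\eta_l)$ for all $\eta\in\mathcal H$. It is a combination of $\eta^1,\ldots,\eta^N$, and $E(\zeta)=4\pi^2R_{il}$. Choose $A'\in H^1(U;\R^2)$ with $\curl A'=\varepsilon\zeta$, taking $A'=0$ if $\varepsilon=0$. The field
$$
\omega:=w^{-1}\nabla^\perp\zeta+A'\in L^2_{\rm loc}(\Omega\setminus Z)
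$$
satisfies $\int\omega\cdot\nabla^\perp\eta=E(\zeta,\eta)=2\pi(\eta_i-\eta_l)$ for $\eta\in\mathcal D$. Thus it is curl free, and its period around every core lies in $2\pi\mathbb Z$. Consequently $\omega=\nabla\vartheta$ locally, with $e^{i\vartheta}$ single valued on $\Omega\setminus Z$.

Since $|u|\,\omega\in L^2(\Omega)$ and $Z$ is finite, the bounded functions $e^{\pm i\vartheta}u$ belong to $H^1(\Omega)$. For the pairs $(e^{\pm i\vartheta}u,A\pm A')$ the field $a$ is replaced by $w^{-1}\nabla^\perp(\psi\pm\zeta)$, and $\curl A-h$ by $\varepsilon(\psi\pm\zeta)$. Recall that $|(\nabla-iA)u|^2=|\nabla|u||^2+w|a|^2$. Minimality now gives
$$
0\leq E(\psi\pm\zeta)-E(\psi)=\pm4\pi(\psi_i-\psi_l)+4\pi^2R_{il}.
$$
\end{proof}

We arrive at our second main result.

\begin{theorem}\label{T-min}
Under Hypothesis \ref{Hyp-min}, let $n_1,\ldots,n_N$ be the nonzero degrees of $u$ at its zeros and around the holes, and suppose that $N\geq1$. Then
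\begin{equation}\label{min1}
\frac12+\sum_{i=1}^N(|n_i|-1)\leq\Phi
\end{equation}
and
\begin{equation}\label{min2}
\Big|\sum_{i=1}^Nn_i\Big|+\sum_{i=1}^N(|n_i|-1)\leq2\Phi .
\end{equation}
\end{theorem}
\begin{proof}
Put $\phi_i:=(2\pi)^{-1}\int_Uh\eta^i$. By Lemma \ref{L-markov} we have $\sum_i|\phi_i|\leq\Phi$. Taking $\eta=\eta^i$ in \eqref{london}, we get
\begin{equation}\label{node}
2\pi(n_i-\phi_i)=\sum_{l\neq i}c_{il}(\psi_i-\psi_l),\qquad1\leq i\leq N,
\end{equation}
where $l$ runs over $\{0,\ldots,N\}$. Lemma \ref{L-move} gives $|n_i|\leq|\phi_i|+d_i/2$. Summing over $i$ and using Lemma \ref{L-foster}, we obtain
\begin{equation}\label{key}
\frac{d_0}2+\sum_{i=1}^N(|n_i|-1)\leq\Phi .
\end{equation}
Since $d_0\geq1$, this proves \eqref{min1}.

When the equalities \eqref{node} are added, only the terms with $l=0$ remain. Lemma \ref{L-move} then gives $|\sum_in_i|\leq\Phi+d_0/2$. Adding this to \eqref{key} proves \eqref{min2}.
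\end{proof}

\begin{remark}
Theorem \ref{T-min} says nothing about zeros of degree $0$, and we do not treat minimizers with infinitely many zeros.
\end{remark}

%..........................................................................
\section{Applications}

\subsection{The flux needed for a vortex}

Theorem \ref{T-main} with $g=0$ and $k=1$ gives a magnetic version of the positivity of ground states.

\begin{corollary}\label{C-sphere}
On the sphere, for every metric and every potential, a ground state has no zero if $\int|B|<2\pi$.
\end{corollary}

Next we consider the Ginzburg--Landau energy
$$
\int_\Omega\Big(|(\nabla-iA)u|^2+\frac{\kappa^2}2\big(p(x)-|u|^2\big)^2\Big)+\int_U(\curl A-h)^2,
$$
with $\kappa>0$, a bounded pinning term $p$ and a bounded applied field $h$. By elliptic regularity, its global minimizers in the Coulomb gauge have the regularity required in Hypothesis \ref{Hyp-min}. Theorem \ref{T-min} therefore gives the following bounds, in which $\kappa$, $p$ and the shape of the sample play no role.

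\begin{corollary}\label{C-GL}
Let $(u,A)$ be a global minimizer with finitely many zeros in $\Omega$.
\begin{enumerate}
\item If $\int_U|h|<\pi$, the degree of $u$ is $0$ at every zero and around every hole.
\item Each degree has absolute value at most $\frac12+\frac1{2\pi}\int_U|h|$.
\item The sum of the degrees has absolute value at most $\frac1\pi\int_U|h|$. If the nonzero degrees have the same sign, this also bounds their number.
\end{enumerate}
\end{corollary}

\subsection{Cases of equality}

\begin{enumerate}
\item On the sphere let $b\geq0$ and $V=-b$. Then $H$ is a positive multiple of $\bar\partial^*\bar\partial$, and its ground states are the holomorphic sections of a bundle of degree $\Phi$, as in the theorem of Aharonov and Casher \cite{AC}. All their zeros are positive regular vortices. Hence there are no links, $c=N$ and $\sum_i\nu_i=\Phi$. Every such ground state gives equality in Theorem \ref{T-main}.1, and those with a single zero give equality in Theorem \ref{T-main}.2. In particular, the constant $2\pi$ in Corollary \ref{C-sphere} is optimal.

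\item On $\R^2/2\pi\mathbb Z^2$ take $V=0$ and the flat bundle of functions antiperiodic in both variables. The ground state $\sin(x_1/2)\sin(x_2/2)$ has a zero of order two. This gives equality in Theorem \ref{T-main}.2 with $g=1$, $k=1$ and $\Phi=0$.

\item Let $\Omega$ be a circular annulus, $\varepsilon=0$ and $\nu\geq1$. Let $h\geq0$ be smooth, radial and supported in the hole, with $\Phi=\nu-\frac12$, and take $A=\Phi\,d\varphi$ in $\Omega$. The integer $\nu$ minimizes $(n-\Phi)^2$. Hence the Neumann magnetic Laplacian has a ground state $R(r)e^{i\nu\varphi}$ with $R>0$. It gives equality in both \eqref{min1} and \eqref{min2}.
\end{enumerate}

\subsection{Ground states with many vortices}

Just above the threshold of Corollary \ref{C-sphere}, the number of vortices is already unbounded.

\begin{proposition}\label{P-many}
For every $N$ and every $\epsilon>0$ there is an operator \eqref{H} on the round sphere, with $\Phi<1+\epsilon$, which has a ground state whose zeros are regular vortices and number at least $N$.
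\end{proposition}
\begin{proof}
We use the coordinate $z=e^{s+i\varphi}$ and a potential $A=\phi(s)\,d\varphi$, with $\phi=0$ for $s\leq-3$ and $\phi=1$ for $s\geq3$. This defines a smooth connection on the bundle of degree one, with $\Phi=\int|\phi'|\,ds$.

Let $\delta>0$ be small. Choose a smooth $\phi_0$ with $\phi_0(-s)=1-\phi_0(s)$ which vanishes for $s\leq-3$, increases to $\frac12+\delta$, decreases to $\frac12$, and equals $\frac12$ on $[-1,1]$. The function $1-2\phi_0$ takes both signs on $(-3,-1)$. We can therefore find a smooth, even, positive function $P$, equal to $e^{-|s|}$ for $|s|\geq3$, such that
$$
\int_{-\infty}^{-1}(1-2\phi_0)P\,ds=0 .
$$
Let $f\in C_0^\infty(-1,1)$ be odd, with at least $N$ simple zeros. For small $t>0$ put
$$
\phi:=\phi_0-t\,\frac{(Pf')'}{2P},\qquad
\omega(s):=\int_{-\infty}^s(1-2\phi)P,\qquad
\varrho(s):=\exp\int_0^s\frac\omega P .
$$
Then $\Phi=1+4\delta+O(t)$ and $-\frac12\leq\phi\leq\frac32$. Moreover $\varrho=e^{tf}$ on $[-1,1]$, and $\omega=P$ for $|s|\geq3$.

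Set $R_0:=(P/\varrho)^{1/2}$, $R_1:=(P\varrho)^{1/2}$ and $W:=R_0''/R_0-\phi^2$. The function $W$ vanishes for $|s|\geq3$. Since $R_0R_1'-R_1R_0'=\omega$ and $\omega'=(1-2\phi)R_0R_1$,
\begin{equation}\label{radial}
-R_n''+\big((n-\phi)^2+W\big)R_n=0,\qquad n=0,1 .
\end{equation}
Define $V$ by $V\,\vol=W\,ds\,d\varphi$. Then $R_0$ and $R_1e^{i\varphi}$ extend to smooth sections in the kernel of $H$.

The operators in \eqref{radial} are nonnegative, because they have positive solutions. Those for the other $n\in\mathbb Z$ are larger, since $(n-\phi)^2\geq\phi^2$ for $n\leq0$ and $(n-\phi)^2\geq(1-\phi)^2$ for $n\geq1$. Sections supported away from the poles are dense in the form domain, so $H\geq0$.

Thus $u:=R_0(1+\varrho e^{i\varphi})$ is a ground state. It has a transversal zero at $(s,\pi)$ for each simple zero $s$ of $f$. Proposition \ref{P-generic} makes all the zeros regular while keeping $N$ of these.
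\end{proof}

For $\epsilon\leq1$, Theorem \ref{T-main} shows that all these vortices are simple and form a single cluster.

\end{document}
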